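\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Maximal expected volume of random ideal\\ hyperbolic polyhedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abrosimov and Ogarko asked whether, for each $n$, the uniform law on the sphere at infinity maximizes the expected volume of the convex hull of $n$ independent ideal points. In hyperbolic $3$-space we prove that it does, for all $n\geqslant4$, among all measurable densities that differ from $1$ by at most a certain absolute constant. We also prove it for any $C^2$-bounded family of uniformly positive densities, once $n$ exceeds a threshold depending only on the family. The question for arbitrary densities remains open. The proofs rest on an exact formula for the expected volume and on the wave equation satisfied by the mass of a spherical cap.
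\end{abstract}

\section{Introduction}

\subsection{Statements of results}

We study how the expected volume of a random ideal polyhedron depends on the law of its vertices. Choose $n\geqslant4$ independent points with law $\mu$ on the sphere at infinity $S^2$ of $\Hy^3$, and let $M_n(\mu)$ be the expected hyperbolic volume of their convex hull. Let $\sigma$ be the uniform probability measure. We write $M_n(f)$ when $\mu=f\sigma$. The images of $\sigma$ under M\"obius transformations are called \emph{visual measures}. They all have the same expected volume, which by Kabluchko--Schange \cite{KS} is
\begin{equation}\label{KS}
M_n(\sigma)=\pi\Big(\frac n2-\sum_{j=1}^{n-1}\frac1j\Big).
\end{equation}
Abrosimov and Ogarko \cite[Theorem 1]{AO} showed that for a fixed positive $C^4$ density $f$,
\begin{equation}\label{AO}
M_n(1)-M_n(f)=\pi J(f)+O_f(1/n),\qquad J(f)=\int\Big(\log f+\frac14|\nabla\log f|^2\Big)d\sigma .
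\end{equation}
By Onofri's inequality, $J(f)>0$ unless $f\sigma$ is visual. They then posed the following question \cite[\S7]{AO}, which we consider in dimension three.

\begin{question}\label{Q}
For each fixed $n$, do the visual measures maximize $M_n$ among all densities?
\end{question}

The expansion (\ref{AO}) gives no information for a prescribed $n$, even when $f$ is close to $1$. It also does not cover densities that oscillate at the scale $n^{-1/2}$ of the sample. Our main result answers Question \ref{Q} on a neighborhood of the visual measures that does not depend on $n$ and involves no regularity.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose $\nu$ is a visual measure and $\mu$ is a probability measure with $(1-\varepsilon_0)\nu\leqslant\mu\leqslant(1+\varepsilon_0)\nu$. Then
$$M_n(\mu)\leqslant M_n(\sigma)\qquad\text{for every } n\geqslant4 .$$
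If equality holds for some $n\geqslant4$, then $\mu$ is visual.
\end{theorem}

The threshold in $n$ that comes from (\ref{AO}) depends on $f$. Theorem \ref{main} allows us to make it uniform.

\begin{theorem}\label{large}
For every $A>1$ there is $n_0$ such that $M_n(f)\leqslant M_n(1)$ for all $n\geqslant n_0$ and all densities $f$ with $f\geqslant1/A$ and $\|f\|_{C^2}\leqslant A$. Equality holds only if $f\sigma$ is visual.
\end{theorem}

These theorems do not settle Question \ref{Q} in full. We do not treat densities far from every visual measure, except in the range of Theorem \ref{large}.

Theorem \ref{main} is deduced from a two-sided estimate of the \emph{deficit} $\cD_n(f)=M_n(1)-M_n(f)$. Let $h$ be a bounded function of mean zero, and let $h=\sum_{k\geqslant1}Y_k$ be its expansion in spherical harmonics. We write $\|Y_k\|$ for the norm in $L^2(\sigma)$.

\begin{theorem}\label{stab}
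There are numbers $Q_{n,k}$, given explicitly by (\ref{Qnk}), and absolute constants $c,C>0$ such that the following holds for all $n\geqslant4$, with $Q_n(h)=\sum_kQ_{n,k}\|Y_k\|^2$.
\begin{enumerate}[(a)]
\item We have $\cD_n(1+sh)=s^2Q_n(h)+O(s^3)$ as $s\to0$. Moreover $Q_{n,1}=0$, and $Q_{n,k}\geqslant c\,k^{-3}\log k$ for $k\geqslant2$. For tetrahedra,
$$Q_{4,k}=\frac{6\pi}{(2k-1)(2k+1)(2k+3)}\sum_{j=2}^k\frac1j .$$
\item If $Y_1=0$ and $\|h\|_\infty\leqslant1/2$, then
$$|\cD_n(1+h)-Q_n(h)|\leqslant C\,\|h\|_\infty\,Q_n(h).$$
\end{enumerate}
\end{theorem}

The starting point is an exact formula for $M_n(f)$ as an integral over spherical caps. Part (a) follows from it by an identity for Legendre functions. The difficulty in (b) is that, for fixed $n$, the separate terms of this formula have size $k^{-1}$ on harmonics of degree $k$, whereas $Q_{4,k}$ has size $k^{-3}\log k$. A direct Taylor expansion therefore loses derivatives. We avoid the loss by using the wave equation satisfied by the mass of a cap. It turns the deficit into a quadratic expression in the moments of $f$ on caps, with weights that depend on $f$ only through its averages over caps and circles.

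Question \ref{Q} is an ideal analogue of the Blaschke--Groemer theorem on random polytopes in convex bodies \cite{Gr}. Besides \cite{AO,KS}, recent work on random ideal polyhedra includes Marshall--Martin \cite{MM} and Besau--Gusakova--Th\"ale \cite{BGT}. Several of our ingredients are classical. Proposition \ref{volP} uses the decomposition into orthoschemes (see \cite{Mi}). It is a relative of the identity connecting volume, total mean curvature and the measure of planes meeting a convex body (see \cite{Sa}). The change of variables (\ref{BP}) is of Blaschke--Petkantschin type. The kernel in Lemma \ref{wave} is the logarithmic distance to a reflected point, and such reflected energies underlie the work of Frank and Lieb \cite{FL} on conformally invariant inequalities.

Section 2 fixes notation for caps and collects facts on Legendre functions. In Section 3 we derive the formula for $M_n$ and prove Theorem \ref{stab} (a). Section 4 contains the weighted identity for the deficit, followed by the proofs of the remaining results. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

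\section{Preliminaries on caps and Legendre functions}

\subsection{Caps and moments}

For $u\in S^2$ and $0<y<1$, let $D=D(u,y)$ be the open cap with center $u$ and $\sigma(D)=y$. Let $\rho$ be its angular radius, and put
$$x=\cos\rho=1-2y,\qquad w=y(1-y)=\tfrac14\sin^2\rho,\qquad \tau=\tan\frac\rho2=\sqrt{\frac y{1-y}} .$$
The symbol $\iint$ denotes integration over $S^2\times(0,1)$ against $d\sigma(u)\,dy$. The operators $\nabla$ and $\Delta$ act on $u$.

Identify $T_uS^2$ with $\C$ by an orthonormal frame. Let $\xi(u,y,\alpha)$ be the point of $\partial D$ in the direction $e^{i\alpha}$ from $u$. In these polar coordinates $d\sigma=dy\,d\alpha/2\pi$. For a bounded density $f$ define
$$m(u,y)=\int_Df\,d\sigma,\qquad f_j(u,y)=\frac1{2\pi}\int_0^{2\pi}f(\xi(u,y,\alpha))\,e^{ij\alpha}d\alpha ,$$
$$\mu_j(u,y)=\int_0^y\Big(\frac{\tau(s)}{\tau(y)}\Big)^jf_j(u,s)\,ds=\int_D\zeta^jf\,d\sigma .$$
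Here $\zeta$ is the stereographic coordinate centered at $u$ in which $D$ is the unit disc. The moduli $|f_j|$ and $|\mu_j|$ do not depend on the frame. For $j\geqslant1$, both $f_j$ and $\mu_j$ are unchanged when a constant is added to $f$. Set
\begin{equation}\label{WqE}
W=f_0^2-|f_1|^2,\qquad q=\sum_{j\geqslant2}c_j\big(|f_1|^2-|f_j|^2\big),\qquad E=\sum_{j\geqslant1}\frac{|\mu_j|^2}{j},
\end{equation}
where $c_j=1/(j(j^2-1))$. Note that
\begin{equation}\label{tail}
\sum_{j>k}c_j=\frac1{2k(k+1)}\qquad(k\geqslant1).
\end{equation}
Since $\tau(s)/\tau(y)\leqslant\sqrt{s/y}$, we have $E\leqslant C\|f\|_\infty^2y^2$. Also $|m-y|\leqslant\|f-1\|_\infty\min(y,1-y)$. For smooth $f$, put
$$U(u,y)=\int_0^y\frac{m(u,s)}{1-s}\,ds,\qquad v=\nabla U .$$

\begin{lemma}\label{basic}
For smooth $f$,
$$m_y=f_0,\qquad \nabla m=\sqrt w\,f_1=(1-y)v_y,\qquad v=\tau\mu_1,\qquad \Delta m=w\,m_{yy},\qquad \Delta U=ym_y-m .$$
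\end{lemma}

\begin{proof}
The formulas $m_y=f_0$ and $\nabla m=\sqrt w f_1$ follow by differentiating the domain of integration. The two formulas for $v$ then follow from the definition of $U$.

By the Funk--Hecke formula, a harmonic $Y$ of degree $k$ contributes $Y(u)\int_0^yP_k(1-2s)\,ds$ to $m$, where $P_k$ is the Legendre polynomial. Legendre's equation then gives $\Delta m=wm_{yy}$. Finally $\Delta U=\int_0^ys\,m_{yy}(u,s)\,ds=ym_y-m$.
\end{proof}

\subsection{Legendre functions}

Fix $k\geqslant1$, and put $\lambda=k(k+1)$ and $\kappa_j=\lambda-j(j+1)$. Let
$$p_j=\sqrt{\frac{(k-j)!}{(k+j)!}}\,(1-x^2)^{j/2}P_k^{(j)}(x)\quad(0\leqslant j\leqslant k),\qquad p_j=0\quad(j>k).$$
We regard $p_j$ as a function of $x$, $y$ or $\rho$. Its square is symmetric under $y\mapsto1-y$. We use the following standard facts \cite[Chapter 14]{DLMF}. For $0\leqslant j\leqslant k$,
\begin{equation}\label{norm}
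\int_0^1p_j^2\,dy=\frac1{2k+1},\qquad \int_0^1x^2p_j^2\,dy=\frac{2\lambda-1-2j^2}{(2k-1)(2k+1)(2k+3)},
\end{equation}
\begin{equation}\label{ladder}
\frac{dp_j}{d\rho}=j\cot\rho\;p_j-\sqrt{\kappa_j}\,p_{j+1},\qquad
\frac{dp_{j+1}}{d\rho}=\sqrt{\kappa_j}\,p_j-(j+1)\cot\rho\;p_{j+1}.
\end{equation}
The addition theorem states that
$$P_k(\cos\rho\cos\rho'+\sin\rho\sin\rho'\cos t)=\sum_{|j|\leqslant k}p_{|j|}(\rho)\,p_{|j|}(\rho')\,e^{ijt}.$$

\begin{lemma}\label{means}
Let $f=1+\sum_{k\geqslant1}Y_k$ be bounded, and let $j\geqslant1$. For fixed $y$, the $\sigma$-mean of each quantity on the left below equals $\sum_k\|Y_k\|^2$ times the quantity on the right:
\begin{align*}
|f_j|^2&:\quad p_j^2,& (m-y)^2&:\quad w\,p_1^2/\lambda,\\
|\mu_j|^2&:\quad \big(jy\,p_j+\sqrt{\kappa_jw}\,p_{j+1}\big)^2/\lambda^2,& |v|^2&:\quad \big(y\,p_0-\sqrt{w/\lambda}\,p_1\big)^2/\lambda .
\end{align*}
Terms with $k<j$ are zero, and in the last case we assume that $f$ is smooth.
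\end{lemma}

\begin{proof}
The mean of $h(\xi)h(\eta)$ over pairs at a fixed distance $\vartheta$ is $\sum_k\|Y_k\|^2P_k(\cos\vartheta)$, where $h=f-1$. By the addition theorem, the mean of $f_j(u,y)\overline{f_j(u,y')}$ is therefore $\sum_k\|Y_k\|^2p_j(y)p_j(y')$. The same holds for $f_0-1$ with $j=0$. The first three formulas now follow from
$$\int_0^yp_0\,ds=\sqrt{w/\lambda}\;p_1,\qquad \lambda\int_0^y\tau^jp_j\,ds=\tau^j\big(jy\,p_j+\sqrt{\kappa_jw}\,p_{j+1}\big).$$
These are checked by differentiating and using (\ref{ladder}). The last formula follows from $\Delta U=ym_y-m$ and $v=\nabla U$.
\end{proof}

For $k\geqslant2$ define
$$Z=\sum_{j=2}^k\frac{p_j^2+p_{j+1}^2}{2j+1},\qquad\text{so that}\qquad cZ\leqslant\sum_{j=2}^k\frac{p_j^2}j\leqslant CZ .$$
The next lemma is what makes our estimates uniform in $n$.

\begin{lemma}\label{Z}
Let $k\geqslant2$ and $n\geqslant4$, and let $Z^*$ be the value of $Z$ at $y=1/n$.
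\begin{enumerate}[(a)]
\item On $(0,\frac12]$ we have $Z\leqslant CZ^*\max\{(ny)^{-1/2},(ny)^2\}$. On $[\frac1{2n},\frac1n]$ we have $Z\geqslant Z^*/4$.
\item $c\,k^{-1}\log k\leqslant\int_0^1Z\,dy\leqslant Cn^2Z^*$.
\item $w\,p_1^2\leqslant CZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{ladder}),
$$\frac d{d\rho}\big(\sin\rho\,(p_j^2+p_{j+1}^2)\big)=(2j+1)\cos\rho\,(p_j^2-p_{j+1}^2).$$
Summing over $j$ gives $\frac d{d\rho}(Z\sin\rho)=p_2^2\cos\rho$. Since $0\leqslant p_2^2\leqslant5Z$, the function $Z\sqrt w$ is nondecreasing and $Z/w^2$ is nonincreasing on $(0,\frac12]$. This proves (a).

The upper bound in (b) follows from (a) and symmetry, and the lower bound follows from (\ref{norm}). For (c), compare the two expressions for $dp_2/d\rho$ in (\ref{ladder}). They give
$$\sqrt{\kappa_1}\,p_1=4\cot\rho\;p_2-\sqrt{\kappa_2}\,p_3,$$
and $\kappa_1\geqslant\max(4,\kappa_2)$.
\end{proof}

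\section{The expected volume and its second variation}

\subsection{The volume of an ideal polyhedron}

Let $P$ be a convex ideal polyhedron in the Klein model, and let $o$ be the center of the ball. Write $s_P(u)=\max_\xi\langle u,\xi\rangle$, where $\xi$ runs over the vertices.

For a vertex $\xi$ and a tangent direction $\theta$ at $\xi$, consider the caps that have $\xi$ on their boundary and inner normal $\theta$ there. These caps are nested. Let $D(\xi,\theta)$ be the largest one containing no vertex. For all but finitely many $\theta$, its boundary passes through exactly one further vertex $\eta$. Let $2\beta(\xi,\theta)\in(0,\pi]$ be the angle between $\xi$ and $\eta$ at the center of the cap.

\begin{proposition}\label{volP}
$$\vol(P)=\frac12\sum_\xi\int_0^{2\pi}\log\big(2\sin\beta(\xi,\theta)\big)\,d\theta-2\pi\int\artanh s_P\,d\sigma .$$
\end{proposition}

\begin{proof}
For an edge $e$ and a face $F$, let $o_e$ and $o_F$ be the orthogonal projections of $o$ to $e$ and to the plane of $F$. Then $P$ is the signed sum of the simplices $[\xi,o_e,o_F,o]$ over all flags $\xi\in e\subset F$, with the signs of the barycentric subdivision. This is true even if $o\notin P$ or $o_F\notin F$. Indeed, the signed sum does not change when a subdivision vertex moves in the affine hull of its face.

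Fix $\xi$ and pass to the upper half-space, with $\xi=\infty$ and $o=(0,1)$. The other vertices span a convex polygon in $\C$, whose corners correspond to the edges at $\xi$. The cap $D(\xi,\theta)$ is the half-plane beyond the support line with outer normal $\nu=e^{i\theta}$. Let this line touch the polygon at $\eta=(\eta_1+i\eta_2)\nu$. The parameter $x$ of the cap is the hyperbolic tangent of the signed distance from $o$ to its plane. Hence
$$x=\frac{\eta_1}{\sqrt{1+\eta_1^2}},\qquad \frac1{\sqrt{1+|\eta|^2}}=\sin\rho\,\sin\beta .$$
In the second formula, both sides are half the chordal distance between $\xi$ and $\eta$ on $S^2$.

The projections of $o$ to the edge $\xi\eta$ and to the vertical plane over the support line lie above $\eta$ and $\eta_1\nu$. Together with $o$, they lie on the hemisphere with center $\eta$ and radius $\sqrt{1+|\eta|^2}$. Let
$$T_\eta(\theta)=\int\frac{dA(z)}{2\,(1+|\eta|^2-|z-\eta|^2)},$$
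the integral being over the oriented triangle $(0,\eta,\eta_1\nu)$. If $[\theta^-,\theta^+]$ is the interval of outer normals at $\eta$, the two flags containing $\xi$ and the edge $\xi\eta$ contribute $T_\eta(\theta^+)-T_\eta(\theta^-)$ to $\vol(P)$.

As $\theta$ varies, the two legs of the triangle rotate with unit speed about $0$ and $\eta$. Therefore
\begin{align*}
T_\eta'(\theta)&=\int_0^{\eta_1}\frac{s\,ds}{2(1+2\eta_1s-s^2)}-\int_0^{\eta_2}\frac{s\,ds}{2(1+|\eta|^2-s^2)}\\
&=\frac12x\artanh x-\frac14\log(1+|\eta|^2)
=\frac12\log(2\sin\beta)-\frac12\int_x^1\artanh t\,dt .
\end{align*}
Now integrate in $\theta$ and sum over $\xi$. The spherical Voronoi cell of $\xi$ is the union of the arcs from $\xi$ to the centers of the caps $D(\xi,\theta)$, and $s_P(u)=\langle u,\xi\rangle$ on this cell. In polar coordinates about $\xi$ we thus obtain
$$\sum_\xi\int_0^{2\pi}\!\int_x^1\artanh t\,dt\,d\theta=4\pi\int\artanh s_P\,d\sigma .$$
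The formula follows.
\end{proof}

\subsection{A formula for the deficit}

From now on $n\geqslant4$ and
$$g(t)=(1-t)^n .$$
For a function $\psi(t)$ of an angle and a cap $D(u,y)$, write
$$[\psi]=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}f(\xi(u,y,\alpha))\,f(\xi(u,y,\alpha+t))\,(1-\cos t)\,\psi(t)\,d\alpha\,dt .$$
The expansion $\log|2\sin\frac t2|=-\sum_{j\geqslant1}j^{-1}\cos jt$ gives
$$(1-\cos t)\log\big|2\sin\tfrac t2\big|=\frac12-\frac34\cos t+\sum_{j\geqslant2}c_j\cos jt .$$
Since $\sum_{j\geqslant2}c_j=1/4$, it follows that
\begin{equation}\label{bracket}
[1]=W,\qquad \big[\log|2\sin\tfrac t2|\big]=\frac W2-q .
\end{equation}

\begin{proposition}\label{first}
For every bounded density $f$,
\begin{equation}\label{Mn}
M_n(f)=\frac{\pi n}2-\pi\iint\frac{1-m^n-(1-m)^n}{2w}-\pi\iint g''(m)\,q ,
\end{equation}
and
\begin{equation}\label{def1}
\cD_n(f)=\pi\iint\Big(g''(m)\,q+\frac{g(y)-g(m)}w\Big).
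\end{equation}
\end{proposition}

\begin{proof}
Two distinct points $\xi,\eta$ and a direction $\theta$ at $\xi$ determine a cap $D(u,y)$ with inner normal $\theta$ at $\xi$, such that $\xi=\xi(u,y,\alpha)$ and $\eta=\xi(u,y,\alpha+t)$. Fix $\xi$ and $\theta$. When the radius of the cap grows by $d\rho$, the boundary point at angle $t$ from $\xi$ moves normally by $(1-\cos t)\,d\rho$. So $d\sigma(\eta)=(1-\cos t)\,dy\,dt/2\pi$. For fixed $y$, the map $(\xi,\theta)\mapsto(u,\alpha)$ commutes with rotations, and so preserves the invariant measure. Hence
\begin{equation}\label{BP}
d\sigma(\xi)\,d\theta\,d\sigma(\eta)=\frac1{2\pi}(1-\cos t)\,d\sigma(u)\,dy\,d\alpha\,dt .
\end{equation}
The cap misses the other $n-2$ sample points with probability $(1-m)^{n-2}$. Thus, for even $2\pi$-periodic $\psi$,
$$\mathbb E\sum_\xi\int_0^{2\pi}\psi(2\beta)\,d\theta=2\pi\iint g''(m)\,[\psi].$$
The choice $\psi=1$ gives $\iint g''(m)W=n$. By (\ref{bracket}), the first term in Proposition \ref{volP} therefore has expectation $\pi n/2-\pi\iint g''(m)q$.

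Next, $\artanh s_P(u)+\artanh s_P(-u)$ is the integral of $dx/(1-x^2)$, that is of $dy/2w$, over those $y$ for which both $D(u,y)$ and its complement contain a vertex. This event has probability $1-m^n-(1-m)^n$. This proves (\ref{Mn}).

For $f=1$ we have $m=y$ and $q=0$, and (\ref{Mn}) reduces to (\ref{KS}). Subtracting, and using the symmetry $(u,y,m)\mapsto(-u,1-y,1-m)$, we obtain (\ref{def1}).
\end{proof}

\subsection{The second variation}

\begin{proposition}\label{hess}
Theorem \ref{stab} (a) holds with
\begin{equation}\label{Qnk}
Q_{n,k}=\frac\pi{4\lambda}\sum_{j=1}^{k-1}\frac1{j(j+1)}\int_0^1\big(w\,g''''(y)-jx\,g'''(y)\big)\,p_{j+1}^2\,dy .
\end{equation}
Moreover, for $k\geqslant2$,
\begin{equation}\label{lower}
Q_{n,k}\geqslant c\,n^2Z^*/\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Take $f=1+sh$ in (\ref{def1}). The function $q$ is quadratic in $s$. The function $m-y$ is linear in $s$, has $\sigma$-mean zero, and is $O(|s|w)$. So the coefficient of $s^2$ in $\cD_n$ is $\pi\iint g''(y)\big(q-(m-y)^2/2w\big)$, evaluated at $s=1$, and there is no linear term.

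By Lemma \ref{means}, the degree $k$ contributes $\sum_{j\geqslant2}c_j(p_1^2-p_j^2)-p_1^2/2\lambda$ to the mean of the bracket. By (\ref{tail}), the last term cancels exactly the terms with $j>k$. Hence
\begin{equation}\label{Q0}
Q_{n,k}=\pi\sum_{j=2}^kc_j\int_0^1g''(y)\,(p_1^2-p_j^2)\,dy .
\end{equation}
In particular $Q_{n,1}=0$, and $Q_{n,k}$ is bounded in $k$ for fixed $n$. For $n=4$ we have $g''=3(1+x)^2$, and (\ref{norm}) gives the stated value of $Q_{4,k}$.

Summation by parts turns (\ref{Q0}) into
$$Q_{n,k}=\pi\sum_{j=1}^{k-1}\frac{\kappa_j}{2j(j+1)\lambda}\int_0^1g''\,(p_j^2-p_{j+1}^2)\,dy .$$
Put $z=w^{(j+1)/2}p_{j+1}=O(w^{j+1})$. By (\ref{ladder}), $z_y=\sqrt{\kappa_j}\,w^{j/2}p_j$ and $(w^{-j}z_y)_y=-\kappa_jw^{-j-1}z$. Therefore $\kappa_j(p_j^2-p_{j+1}^2)=(w^{-j}zz_y)_y$. Integrating by parts twice, and using $w_y=x$, we get
$$\kappa_j\int_0^1g''\,(p_j^2-p_{j+1}^2)\,dy=\frac12\int_0^1(w\,g''''-jx\,g''')\,p_{j+1}^2\,dy .$$
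This proves (\ref{Qnk}).

Drop the nonnegative term $wg''''$ in (\ref{Qnk}) and fold the integral about $y=1/2$. This gives
$$Q_{n,k}\geqslant\frac{\pi\,n(n-1)(n-2)}{4\lambda}\int_0^{1/2}x\big((1-y)^{n-3}-y^{n-3}\big)\sum_{j=2}^k\frac{p_j^2}j\,dy .$$
The integrand is nonnegative, and on $[\frac1{2n},\frac1n]$ it is at least $cZ^*$ by Lemma \ref{Z} (a). This proves (\ref{lower}). Lemma \ref{Z} (b) then gives $Q_{n,k}\geqslant c\,k^{-3}\log k$.
\end{proof}

\section{The deficit as a weighted quadratic form}

In \S4.1--4.3 the density $f$ is smooth. We put $\varphi=m/y$, so that $y\varphi_y=f_0-\varphi$.

\subsection{The wave equation}

On $S^2\times(0,1)$ consider
$$\cL=w\,\partial_y^2-\Delta,\qquad \Gamma(A,B)=wA_yB_y-\nabla A\cdot\nabla B .$$
Up to a factor, $\cL$ is the wave operator of the de Sitter space of oriented planes in $\Hy^3$. It is formally self-adjoint for the measure $d\sigma\,dy/w$, and $\cL(AB)=A\cL B+B\cL A+2\Gamma(A,B)$. By Lemma \ref{basic}, $\cL m=0$ and
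\begin{equation}\label{chain}
\cL\,\Psi(m)=w\,\Psi''(m)\,W
\end{equation}
for every smooth $\Psi$. Dividing by $w$ and integrating, we find that
\begin{equation}\label{flux}
\iint\Psi''(m)\,W=\Psi'(1)-\Psi'(0),
\end{equation}
which does not depend on $f$.

\begin{lemma}\label{wave}
In the sense of distributions on $S^2\times(0,1)$,
$$q=\frac{\cL(m^2+2E)}{4w}-\frac{\varphi^2}2-y\varphi\varphi_y+\frac{(|v|^2)_y}{2y} .$$
\end{lemma}

\begin{proof}
Fix distinct $\xi,\eta\in S^2$. Put $d=|\xi-\eta|^2/2$, where the distance is chordal, and
$$a=\frac{\langle u,\xi\rangle-x}{2\sqrt w},\qquad b=\frac{\langle u,\eta\rangle-x}{2\sqrt w} .$$
Thus $\xi\in D$ exactly when $a>0$, and $\eta\in D$ exactly when $b>0$. Direct differentiation gives
$$\cL a=\frac{3a}{4w},\qquad \Gamma(a,a)=\frac{a^2}{4w},\qquad \Gamma(a,b)=\frac{ab+d}{4w},$$
and the same formulas with $a$ and $b$ exchanged. The function $K=\log(2d+4ab)$ is smooth near $\{a\geqslant0,\ b\geqslant0\}$. We compute
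$$\cL(ab)=\frac{8ab+2d}{4w},\qquad \Gamma(ab,ab)=\frac{2ab\,(d+2ab)}{4w},$$
and hence
$$\cL K=\frac1w,\qquad \Gamma(a,K)=\frac a{2w},\qquad \Gamma(b,K)=\frac b{2w} .$$

Let $H$ be the Heaviside function. The differentials of $a$ and $b$ are independent on $\{a=b=0\}$, so the products of distributions below are well defined. We have $\cL H(a)=(a^2\delta'(a)+3a\delta(a))/4w=0$. The terms $\delta(a)\Gamma(a,K)$ and $\delta(b)\Gamma(b,K)$ vanish as well. Hence
\begin{equation}\label{pair}
\cL\big(H(a)H(b)K\big)=\frac{H(a)H(b)}w+\frac d{2w}\,\delta(a)\delta(b)\log(2d).
\end{equation}

Integrate (\ref{pair}) against $f(\xi)f(\eta)\,d\sigma(\xi)\,d\sigma(\eta)$, and set
$$I=\int_D\int_DK\,f(\xi)f(\eta)\,d\sigma(\xi)\,d\sigma(\eta).$$
Integration against $\delta(a)\,d\sigma(\xi)$ is $\sqrt w$ times the average over $\partial D$. On $\partial D$ we have $d=4w(1-\cos t)$, where $t$ is the angle between $\xi$ and $\eta$ at $u$. By (\ref{bracket}) and (\ref{chain}),
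\begin{equation}\label{LI}
\cL I=\frac{m^2}w+(1+\log4w)\,\cL(m^2)-4wq .
\end{equation}

We now compute $I$ directly. If $\xi$ and $\eta$ have coordinates $\zeta$ and $\zeta'$, then
$$2d+4ab=\frac{4\tau^2\,|1-\zeta\overline{\zeta'}|^2}{(1+\tau^2|\zeta|^2)(1+\tau^2|\zeta'|^2)} .$$
Also,
$$-\int_D\log(1+\tau^2|\zeta|^2)\,f\,d\sigma=\int_0^yf_0(u,s)\log(1-s)\,ds=U+m\log(1-y).$$
Expanding $\log|1-\zeta\overline{\zeta'}|^2$ in a power series, we obtain
\begin{equation}\label{I}
I=m^2\log4w+2mU-2E .
\end{equation}
Lemma \ref{basic} gives $\cL U=m/(1-y)$, and then
\begin{align*}
\cL(m^2\log4w)&=(\log4w)\,\cL(m^2)+4x\,mm_y+(2-1/w)\,m^2,\\
\cL(mU)&=\frac{m^2}{1-y}+2y\,mm_y-2\,\nabla m\cdot v .
\end{align*}
Substituting (\ref{I}) into (\ref{LI}) now yields
$$4wq=\cL(m^2+2E)+\frac{2(1-y)}y\,m^2-4(1-y)\,mm_y+4\,\nabla m\cdot v .$$
Divide by $4w$, and use $m_y=\varphi+y\varphi_y$ and $\nabla m=(1-y)v_y$.
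\end{proof}

\subsection{The weighted identity}

For independent variables $\varphi$ and $y$, define
\begin{align*}
R(\varphi,y)&=\int_0^y\frac{s\,g''(s\varphi)}{1-s}\,ds,\\
\Omega(\varphi,y)&=-\frac{g''(y\varphi)}y-\frac{(1-y)\,\varphi\,g'''(y\varphi)}{2y}+\frac{(1-y)\,R(\varphi,y)}{y^3} .
\end{align*}
Let $B(u,y)$ be the total derivative of $\Omega(\varphi(u,y),y)$ with respect to $y$. Explicitly, with the derivatives of $g$ evaluated at $m$,
\begin{equation}\label{B}
\begin{split}
B={}&\frac{2g''}{y^2}-\frac{f_0\,g'''}y+\frac{\big((2-y)\varphi-(1-y)f_0\big)\,g'''}{2y^2}-\frac{(1-y)f_0\,\varphi\,g''''}{2y}\\
&+\frac{(2y-3)R+(1-y)(f_0-\varphi)R_\varphi}{y^4} .
\end{split}
\end{equation}

\begin{proposition}\label{second}
For every smooth density $f$,
\begin{equation}\label{def2}
\cD_n(f)=\frac\pi2\iint\Big(g''''(m)\,W\,E+B\,|v|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\equiv$ denotes equality up to a constant independent of $f$.

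Test Lemma \ref{wave} against $g''(m)$, cut off within distance $\epsilon$ of $y=0$ and $y=1$. The function $m^2+2E$ is $O(y^2)$. Near $y=1$, since $n\geqslant4$, the function $g''(m)$ is $O((1-y)^2)$ and its $y$-derivative is $O(1-y)$. So the terms containing derivatives of the cutoff are $O(\epsilon)$. Letting $\epsilon\to0$ and using (\ref{chain}), the first term of the lemma contributes $\frac14\iint g''''(m)W(m^2+2E)$. By (\ref{flux}), the part containing $m^2$ does not depend on $f$. Thus (\ref{def1}) becomes
\begin{equation}\label{mid}
\frac{\cD_n(f)}\pi\equiv\iint\Big(\frac12g''''(m)WE+\frac{g''(m)}{2y}(|v|^2)_y-m\,g''(m)\,\varphi_y+\Theta(\varphi,y)\Big),
\end{equation}
where
$$\Theta(\varphi,y)=-\frac{\varphi^2}2\,g''(y\varphi)+\frac{g(y)-g(y\varphi)}{y(1-y)} .$$

Put $X(\varphi,y)=\int_0^y\Theta(\varphi,s)\,ds$. The total $y$-derivative of $X(\varphi(u,y),y)$ is $\Theta+X_\varphi\varphi_y$. Since $\varphi=1+O(1-y)$, the function $X(\varphi(u,y),y)$ tends to $X(1,1)$ as $y\to1$. It tends to $0$ as $y\to0$. So the last two terms of (\ref{mid}) integrate to
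$$X(1,1)+\iint\chi\,\varphi_y,\qquad\text{where}\qquad \chi(\varphi,y)=-y\varphi\,g''(y\varphi)-X_\varphi(\varphi,y).$$
We have $X_{\varphi\varphi}=-y\,g''-\frac12y^2\varphi\,g'''-R$, and therefore
$$\chi_\varphi=-\tfrac12\,y^2\varphi\,g'''(y\varphi)+R .$$

By Lemma \ref{basic}, $\varphi_y=y^{-2}\operatorname{div}v$ and $\nabla\varphi=(1-y)v_y/y$. Integration by parts on $S^2$ gives
$$\iint\chi\,\varphi_y=-\iint\frac{(1-y)\,\chi_\varphi}{2y^3}\,(|v|^2)_y .$$
Consequently
$$\frac{\cD_n(f)}\pi\equiv\frac12\iint\Big(g''''(m)WE-\Omega\,(|v|^2)_y\Big).$$
Now integrate by parts in $y$. At $y=0$ we have $\Omega=O(1/y)$ and $|v|^2=O(y^3)$. At $y=1$ the field $v$ is bounded and $\Omega\to0$. So there are no boundary terms, and (\ref{def2}) holds up to a constant. Both sides vanish for $f=1$, so the constant is zero.
\end{proof}

\subsection{Estimates of the weights and moments}

Let $B^0(y)$ be the value of $B$ for $f=1$, and define
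$$\omega(y)=\frac{n^3}y\,e^{-ny/8}+\frac{n^3}{(1+ny)^3} .$$

\begin{lemma}\label{weights}
If $\varepsilon=\|f-1\|_\infty\leqslant1/2$, then
$$|g''''(m)W-g''''(y)|\leqslant C\varepsilon\,\omega,\qquad |B-B^0|\leqslant C\varepsilon\,\omega/y .$$
\end{lemma}

\begin{proof}
The quantities $|\varphi-1|$, $|f_0-1|$ and $|f_1|$ are at most $\varepsilon$. For $t\in[0,1]$ and $r\leqslant5$ we have $|g^{(r)}(t)|\leqslant Cn^re^{-nt}$. Every $t$ between $y$ and $m$ lies in $[y/2,1]$. So for $r\leqslant4$,
$$|g^{(r)}(m)-g^{(r)}(y)|\leqslant C\varepsilon\,y\,n^{r+1}e^{-ny/2}\leqslant C\varepsilon\,n^re^{-ny/4} .$$
This proves the first inequality. It also shows that the first line of (\ref{B}) differs from its value at $f=1$ by at most $C\varepsilon\,(n^3y^{-2}+n^4y^{-1})e^{-ny/4}$, which is at most $C\varepsilon\,\omega/y$.

For the second line, let $\varphi'$ lie between $1$ and $\varphi$. Then
$$R_\varphi(\varphi',y)=\int_0^y\frac{s^2g'''(s\varphi')}{1-s}\,ds .$$
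For $s\leqslant1/2$ the integrand is at most $Cs^2n^3e^{-ns/2}$ in modulus. For $1/2\leqslant s\leqslant y$ we have $y|\varphi'-1|\leqslant\varepsilon(1-y)$, and so
$$0\leqslant1-s\varphi'\leqslant\min\{\tfrac32(1-s),\tfrac34\}.$$
There the integrand is at most $Cn^3(3/4)^{n-4}\leqslant C$ in modulus. Thus $|R_\varphi(\varphi',y)|\leqslant C\min(1,n^3y^3)$. It follows that the second line of (\ref{B}) differs from its value at $f=1$ by at most $C\varepsilon\,y^{-4}\min(1,n^3y^3)$, which is again at most $C\varepsilon\,\omega/y$.
\end{proof}

\begin{lemma}\label{moments}
If $f=1+h$ and $Y_1=0$, then
$$\iint\omega\,\Big(E+\frac{|v|^2}y\Big)\leqslant C\,Q_n(h).$$
\end{lemma}

\begin{proof}
The weight depends only on $y$. By Lemma \ref{means} it is therefore enough to treat one degree $k\geqslant2$. Let $E_k$ and $V_k$ be the coefficients of $\|Y_k\|^2$ in the means of $E$ and $|v|^2$. Using $j^2\leqslant\lambda$ and $\kappa_j\leqslant\lambda$, we find
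\begin{equation}\label{EV}
E_k\leqslant\frac{2y^2p_1^2}{\lambda^2}+\frac{C\,yZ}\lambda,\qquad V_k\leqslant\frac{2(p_0^2+p_1^2)}\lambda .
\end{equation}

Suppose first that $y\leqslant1/2$. Then $|v|^2/y=|\mu_1|^2/(1-y)\leqslant2E$. By (\ref{EV}) and Lemma \ref{Z} (c), we have $E_k\leqslant CyZ/\lambda$. With $t=ny$, Lemma \ref{Z} (a) gives
\begin{align*}
\int_0^{1/2}\omega\,yZ\,dy&\leqslant CZ^*\int_0^{n/2}\Big(n^2e^{-t/8}+\frac{nt}{(1+t)^3}\Big)\max\{t^{-1/2},t^2\}\,dt\\
&\leqslant Cn^2Z^* .
\end{align*}

For $y\geqslant1/2$ we have $\omega\leqslant C$. By (\ref{norm}), the functions $p_0^2$, $p_1^2$ and $p_2^2$ have the same integral over $(0,1)$, and $p_2^2\leqslant5Z$. So (\ref{EV}) and Lemma \ref{Z} (b) give
$$\int_{1/2}^1\omega\,\Big(E_k+\frac{V_k}y\Big)dy\leqslant\frac C\lambda\int_0^1Z\,dy\leqslant\frac{Cn^2Z^*}\lambda .$$
The total contribution of degree $k$ is thus at most $Cn^2Z^*\|Y_k\|^2/\lambda$, and (\ref{lower}) completes the proof.
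\end{proof}

\subsection{Proofs of the main theorems}

\subsubsection{A proof of Theorem \ref{stab}}

Part (a) is Proposition \ref{hess}. For (b), assume first that $h$ is smooth. Since $E$ and $|v|^2$ are quadratic in $h$, so is
$$\widetilde Q(h)=\frac\pi2\iint\big(g''''(y)\,E+B^0\,|v|^2\big).$$
Proposition \ref{second} and Lemmas \ref{weights} and \ref{moments} show that
$$|\cD_n(1+h)-\widetilde Q(h)|\leqslant C\,\|h\|_\infty\,Q_n(h).$$
Apply this to $sh$, divide by $s^2$ and let $s\to0$. By part (a), $\widetilde Q(h)=Q_n(h)$. This proves (b) for smooth $h$.

For bounded measurable $h$, apply the heat semigroup of $S^2$. It preserves the conditions $\int h\,d\sigma=0$ and $Y_1=0$, it does not increase $\|h\|_\infty$, and it converges to $h$ in $L^2$. The volume of an ideal polyhedron with $n$ vertices is bounded, so $M_n$ is continuous in $L^1$. Since $Q_{n,k}$ is bounded in $k$, the form $Q_n$ is continuous in $L^2$. Hence the estimate passes to the limit. \qed

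\subsubsection{A proof of Theorem \ref{main}}

With $C$ as in Theorem \ref{stab} (b), put $\varepsilon=\min\{1/2,1/(2C)\}$. By M\"obius invariance we may assume that $\nu=\sigma$.

The measure $\mu$ has no atoms. By Hersch's lemma \cite{He}, there is a M\"obius transformation $\gamma$ such that $\gamma_*\mu$ has Euclidean barycenter $0$. The barycenter of $\gamma_*\sigma$ then has norm at most $\varepsilon_0$. If $r$ is the hyperbolic distance from $o$ to $\gamma(o)$, this norm equals $\coth r-r/\sinh^2r$. That function is continuous and positive for $r>0$, and it tends to $1$ as $r\to\infty$. So $r$ is as small as we wish if $\varepsilon_0$ is small.

The density $1+h$ of $\gamma_*\mu$ lies between $(1-\varepsilon_0)e^{-2r}$ and $(1+\varepsilon_0)e^{2r}$. Choose $\varepsilon_0$ so small that this forces $\|h\|_\infty\leqslant\varepsilon$. This choice does not involve $n$. The barycenter condition says that $Y_1=0$. Theorem \ref{stab} now gives, for every $n\geqslant4$,
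$$M_n(\sigma)-M_n(\mu)=\cD_n(1+h)\geqslant\frac12Q_n(h)\geqslant c\sum_{k\geqslant2}\frac{\log k}{k^3}\,\|Y_k\|^2 .$$
The right side is nonnegative. It vanishes only if $h=0$, in which case $\mu$ is visual. \qed

\subsubsection{A proof of Theorem \ref{large}}

Suppose the theorem fails for some $A$. Then there are integers $n_i\to\infty$ and densities $f^{(i)}$ in the family, none of them visual, with $\cD_{n_i}(f^{(i)})\leqslant0$. After passing to a subsequence, $f^{(i)}\to f$ in $C^1$, and $f\geqslant1/A$.

For the density $f^{(i)}$ we have $m\geqslant y/A$. Taylor's formula and Parseval's identity on $\partial D$ give
$$m=y\,f^{(i)}(u)+O(y^2),\qquad q=\frac y4\,|\nabla f^{(i)}(u)|^2+O(y^{3/2}),$$
with constants depending only on $A$. Substitute $y=t/n_i$ in (\ref{def1}). Using also $|m-y|=O(w)$, we see that the integrand in $t$ is dominated by a constant multiple of $(1+t)e^{-t/(2A)}$. Hence
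$$\cD_{n_i}(f^{(i)})\longrightarrow\pi\int\!\!\int_0^\infty\Big(\frac t4\,e^{-tf}\,|\nabla f|^2+\frac{e^{-t}-e^{-tf}}t\Big)dt\,d\sigma=\pi J(f),$$
in agreement with (\ref{AO}). So $J(f)\leqslant0$.

Onofri's inequality \cite{On,Be} states that $\int(|\nabla\psi|^2+2\psi)\,d\sigma\geqslant0$ for $\psi\in H^1(S^2)$ with $\int e^{2\psi}d\sigma=1$, and that equality holds exactly when $e^{2\psi}\sigma$ is visual. Taking $\psi=\frac12\log f$, we conclude that $\nu=f\sigma$ is visual. Since $f^{(i)}/f\to1$ uniformly, Theorem \ref{main} applies to $f^{(i)}\sigma$ for large $i$. It gives $\cD_{n_i}(f^{(i)})>0$, a contradiction. \qed

\end{document}
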